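# One point determines the moment image of a Hamiltonian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timashev and Zhgoon proved that a Hamiltonian variety with an invariant Lagrangian subvariety $S$ has the same moment image closure as $T^*S$. We replace $S$ by a single point with semisimple moment value and arbitrary stabilizer. The moment value, the stabilizer and the composition factors of the tangent space at that point determine both the moment image closure and the generic stabilizer. We also obtain a statement without closures. It rests on two results for arbitrary Hamiltonian varieties: the invariant moment map is equidimensional, and the symplectic form has rank at most the corank on every fibre of the moment map. The latter proves the Lagrangian conjecture of Finkelberg, Ginzburg and Travkin.

## 1. Introduction

### 1.1. Conventions

The ground field $\Bbbk$ is algebraically closed of characteristic $0$, varieties are irreducible, and $G$ is a connected reductive group. We identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form $(\,,)$ of a faithful representation. The quotient map is $\chi:\mathfrak g\to\mathfrak g/\!/G$.

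A *Hamiltonian variety* is a smooth $G$-variety $M$ with an invariant symplectic form $\omega$ and an equivariant map $\Phi:M\to\mathfrak g$ such that $(\xi,d_x\Phi(v))=\omega(\xi x,v)$. It need not be affine. We write $\angle$ for the skew-orthogonal complement, so that $\ker d_x\Phi=(\mathfrak gx)^\angle$ and $\operatorname{im}d_x\Phi=\mathfrak g_x^\perp$. Put
$$\mathcal Y(M)=\overline{\Phi(M)},\qquad \psi=\chi\circ\Phi .$$
The maximal orbit dimension in $M$ is $\dim\mathcal Y(M)$. The defect and corank are (see [V2])
$$\operatorname{def}M=\dim\overline{\psi(M)},\qquad \operatorname{cork}M=\dim M-\dim\mathcal Y(M)-\operatorname{def}M .$$

A *generic stabilizer* is a subgroup conjugate to $G_x$ for all $x$ in a dense open set. For Hamiltonian varieties it always exists (§3). We write $M\sim M'$ if $\mathcal Y(M)=\mathcal Y(M')$ and the generic stabilizers are conjugate. This implies that $\operatorname{def}$ and $\dim-\operatorname{cork}$ agree.

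The *symplectic slice* at $x$ is the symplectic $G_x$-module
$$V=(\mathfrak gx)^\angle/(\mathfrak gx\cap(\mathfrak gx)^\angle).$$
Its moment map is given by $\langle\Phi_V(v),\eta\rangle=\frac12\omega(\eta v,v)$.

### 1.2. Previous results

Timashev and Zhgoon [TZ, Theorems 4 and 7] proved that $\mathcal Y(M)=\mathcal Y(T^*S)$ if $S\subset M$ is a smooth $G$-stable Lagrangian, or more generally coisotropic, subvariety with $\Phi(S)=0$. This extends Panyushev's theorem on conormal bundles [P2].

If $M$ is affine and $Gx$ is closed, so that $G_x$ is reductive, Losev's symplectic slice theorem [L1] describes a neighbourhood of $Gx$ in terms of $(G_x,\Phi(x),V)$. For non-reductive stabilizers the equivariant Darboux–Weinstein theorem fails [TZ, Remark 3].

The map $\psi$ is known to be equidimensional for cotangent bundles and symplectic modules (Knop [K1, K3]) and for affine $M$ (Losev [L3]).

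Finkelberg, Ginzburg and Travkin [FGT, Conjecture 1.1.1(a)] conjectured that $\Phi^{-1}(\mathfrak b^\perp)$ is Lagrangian, for $\mathfrak b$ a Borel subalgebra, when $M$ is hyperspherical. Such varieties have corank $0$. They checked this for several families. For cotangent bundles it follows from [V1].

### 1.3. New results

**Theorem 1.** *Let $x\in M$ and $x'\in M'$ be points of Hamiltonian $G$-varieties. Suppose that*

- *$\Phi(x)=\Phi'(x')=\lambda$ is semisimple;*
- *$G_x=G_{x'}=H$;*
- *the $H$-modules $T_xM$ and $T_{x'}M'$ have the same nontrivial composition factors, with multiplicities.*

*Then $M\sim M'$. Moreover,*
$$\mathcal Y(M)=\overline{G\cdot\{\lambda+\xi:\ \xi\in\mathfrak g_\lambda,\ \xi|_{\mathfrak h}\in\Phi_V(V)\}},\tag{1}$$
*where $V$ is the symplectic slice at $x$, or any symplectic $H$-module with the same nontrivial composition factors.*

The group $H$ is arbitrary, and $Gx$ need not be closed. The map $\Phi$ is constant and central on a $G$-stable isotropic subvariety, so the theorem applies whenever $M$ contains one, of any dimension.

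For example, let $\mathrm{Sp}_{2r}$, $r\ge2$, act on $T^*\mathbb P^{2r-1}\times\Bbbk^{2r}$. The zero fibre of $\Phi$ is isomorphic to the tautological line bundle on $\mathbb P^{2r-1}$. It is too small to contain a Lagrangian subvariety, and all its stabilizers are non-reductive. Theorem 1 applies at each of its points, while [TZ] and [L1] do not.

**Corollary 2.** *Let $S\subset M$ be a smooth $G$-stable coisotropic subvariety, and let $x\in S$ be general.*

*(a) If $\Phi(S)=0$, then $M\sim T^*S$.*

*(b) If $\lambda=\Phi(x)$ is semisimple, then $\mathcal Y(M)=\overline{G(\lambda+\mathfrak g_\lambda\cap\mathfrak g_x^\perp)}$.*

Part (a) contains both theorems of [TZ] and adds the equality of generic stabilizers. In (b), $\Phi$ need not be constant on $S$.

**Semisimplicity cannot be dropped.** Let $G=\mathrm{SL}_2$. Let $M$ be the orthogonal sum of two standard modules, and $M'$ the sum of a standard and a trivial two-dimensional module. At $(v,0)$, $v\neq0$, they have the same nilpotent moment value and the same unipotent stabilizer, so all composition factors are trivial. Yet their general orbits have dimensions $3$ and $2$. The formula in Corollary 2(b) also fails, for the smooth part of the hypersurface $\{v\wedge w=0\}\subset M$.

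Next we remove the closures. Let $\mathcal Y(M)^{\rm reg}$ be the union of the orbits of maximal dimension in $\mathcal Y(M)$.

**Theorem 3.** *If $0\in\Phi(M)$, there is an open neighbourhood $\Omega$ of $\chi(0)$ such that*
$$\Phi(M)\supset\mathcal Y(M)^{\rm reg}\cap\chi^{-1}(\Omega).$$

So in the setting of [TZ], the actual images of $M$ and $T^*S$ contain the same orbits of maximal dimension near the nilpotent cone. The restriction to $\Omega$ is necessary, since one may delete other fibres of $\psi$ from $M$.

These results follow from two general theorems. A *Hamiltonian family* is a smooth $G$-invariant morphism $\pi:\mathcal M\to C$ from a $G$-variety to a smooth curve, together with a relative $2$-form $\omega$ and a morphism $\Phi:\mathcal M\to\mathfrak g$ that make every connected component of every fibre a Hamiltonian variety. These components are the *members* of the family. No properness is assumed.

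**Theorem 4.** *(a) All members of a Hamiltonian family have the same maximal orbit dimension, defect and corank.*

*(b) If $\mathcal Y(M)=\overline{\Phi(\mathcal M)}$ for one member $M$, then $M\sim M'$ for all members $M'$.*

**Theorem 5.** *Let $M$ be any Hamiltonian variety.*

*(a) Every irreducible component of every fibre of $\psi$ has codimension $\operatorname{def}M$.*

*(b) On any subvariety of any fibre of $\Phi$, the generic rank of $\omega$ is at most $\operatorname{cork}M$. For all $\xi\in\mathfrak g$,*
$$\dim\Phi^{-1}(\xi)\le\tfrac12(\dim M+\operatorname{cork}M-\dim G\xi).$$

*(c) We have $\dim\Phi^{-1}(\mathfrak b^\perp)\le\frac12(\dim M+\operatorname{cork}M)$. If $\operatorname{cork}M=0$, every irreducible component of $\Phi^{-1}(\mathfrak b^\perp)$ is Lagrangian.*

Part (a) removes the affineness hypothesis from Losev's theorem. Part (c) proves [FGT, Conjecture 1.1.1(a)].

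### 1.4. Sources

Degenerating $M$ to a model is the idea of [TZ]. The weighted degeneration used here is the algebraic form of a construction for isotropic submanifolds; see [Me]. The torus action in §2.3 is Knop's invariant collective motion [K2]; see also [L2]. The form $\sigma$ in §2.2 is a relative version of the form used for nilpotent orbits in [P1]. Decomposition classes are due to Borho and Kraft [BK]. Their role for Hamiltonian varieties, including the group $\Gamma$ of §3, is discussed in [CGL].

Besides standard facts, we use the following three results. The first two are stated over $\mathbb C$ and transfer to $\Bbbk$ by the Lefschetz principle.

- **(F1)** For $z\in\mathfrak b$ and an adjoint orbit $\mathcal O$, the set $\mathcal O\cap(z+\mathfrak b^\perp)$ is empty or Lagrangian in $\mathcal O$. The Kirillov–Kostant form vanishes on all its smooth subvarieties [CG, Theorem 3.3.7, Proposition 1.3.30].
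- **(F2)** The irreducible components of $\Phi^{-1}(\mathfrak b^\perp)$ are coisotropic [CG, Theorem 1.5.7].
- **(F3)** A dominant equidimensional morphism from a variety to a normal variety is open [EGA, 14.4.4].

## 2. Preparations

### 2.1. Making a subvariety a reduced fibre

**Lemma 6.** *Let $t$ be a nonconstant regular function on a variety $W$, vanishing on a closed subvariety $F$. There are a smooth variety $W'$, a dominant generically finite morphism $W'\to W$, and a smooth morphism $s:W'\to\mathbb A^1$ such that $t=s^N$ on $W'$ for some $N\geq1$, and $F'=s^{-1}(0)$ is irreducible and dominates $F$.*

*Proof.* The normalized blow-up of $W$ along $F$ has a prime divisor dominating $F$. Near its generic point, both the blow-up and the divisor are smooth, the divisor has an equation $y$, and $t=ay^N$ with $a$ a unit. Take a component of the étale cover obtained by adjoining $a^{1/N}$, put $s=a^{1/N}y$, and shrink. ∎

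Whenever we apply this lemma, we use the following notation. The ring $R=\mathcal O_{W',F'}$ is a discrete valuation ring with uniformizer $s$ and fraction field $K$. Let $\mathcal T$ be the free $R$-module of derivations of $R$ over $\Bbbk[s]$. Then $\mathcal T/s\mathcal T$ is the space of rational vector fields on $F'$. A rational vector field on $W$ that kills $t$ lifts uniquely to $\mathcal T_K=\mathcal T\otimes_RK$.

Every $u\in K^\times$ is a power of $s$ times a unit. Therefore
$$Du/u\in R\qquad\text{for all }D\in\mathcal T,\ u\in K^\times.\tag{2}$$

### 2.2. A proper model of a decomposition class

Let $L\subset G$ be a Levi subgroup, $\mathfrak z$ the centre of $\mathfrak l$, and $e\in\mathfrak l$ a nilpotent element. Put $\mathfrak z^\circ=\{z\in\mathfrak z:\mathfrak g_z=\mathfrak l\}$. By the Jordan decomposition, $\mathfrak g$ is a finite union of sets $G(\mathfrak z^\circ+e)$.

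Choose a parabolic subgroup $P$ with Levi factor $L$, and let $\mathfrak p_u$ be the nilradical of $\mathfrak p$. Grade $\mathfrak l$ by an $\mathfrak{sl}_2$-triple through $e$, trivially if $e=0$. Put
$$\mathfrak q=\mathfrak l_{\ge0}+\mathfrak p_u,\qquad\mathfrak n=\mathfrak l_{\ge2}+\mathfrak p_u .$$
Then $\mathfrak q$ is the Lie algebra of a parabolic subgroup $Q\supset L_e$. We have $\mathfrak n\subset\mathfrak q^\perp$ and $[\mathfrak q,\mathfrak z+\mathfrak n]\subset\mathfrak n$. For a Borel subalgebra $\mathfrak b\subset\mathfrak q$, we have $\mathfrak z\subset\mathfrak b$ and $\mathfrak n\subset\mathfrak b^\perp$. Define
$$Y=G\times_Q(\mathfrak z+\mathfrak n),\qquad\mu[g,y]=gy,\qquad\zeta[g,z+\nu]=z .$$
The map $\mu:Y\to\mathfrak g$ is proper, and $\chi\mu=\chi\zeta$. Recall that $\chi|_{\mathfrak z}$ is finite. The map $\zeta:Y\to\mathfrak z$ is smooth, with irreducible fibres $Y_z$ of dimension
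$$m:=2\dim\mathfrak p_u+\dim\mathfrak l_{\ge1}+\dim\mathfrak l_{\ge2}=\dim G/L_e .$$

For $z\in\mathfrak z^\circ$ we have $G_{z+e}=L_e$. So $(gL_e,z)\mapsto[g,z+e]$ is an injective morphism between smooth varieties of equal dimension. It identifies $Y^\circ=G/L_e\times\mathfrak z^\circ$ with an open subset of $Y$. The map $\mu$ has finite fibres on $Y^\circ$.

**Lemma 7.** *(a) For every $z\in\mathfrak z$, the set $\mu(Y_z)$ is the closure of an orbit $\mathcal O_z$ of dimension $m$.*

*(b) There is a regular $2$-form $\sigma$ on the relative tangent bundle $T_{Y/\mathfrak z}$ such that $\sigma(\xi_Y,w)=(\xi,d\mu(w))$ for all $\xi\in\mathfrak g$.*

*(c) The pull-back of $\sigma$ under any morphism from a smooth variety to a fibre of $(\mu,\zeta)$ is zero.*

*Proof.* (a) The image of $(\mu,\zeta)$ is closed and irreducible, of dimension $m+\dim\mathfrak z$. Its fibres $\mu(Y_z)$ over $\mathfrak z$ therefore have dimension at least $m$, hence exactly $m$. Each is irreducible and lies in a fibre of $\chi$, which has finitely many orbits.

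(b) At $[1,y]$ the relative tangent space is
$$(\mathfrak g\oplus\mathfrak n)/\{(\eta,-[\eta,y]):\eta\in\mathfrak q\},$$
and $d\mu(\xi,\nu)=[\xi,y]+\nu$. Set
$$\sigma\big((\xi,\nu),(\xi',\nu')\big)=(\xi,[\xi',y]+\nu')-(\xi',\nu).$$
This form is skew. It descends to the quotient because $\mathfrak n\subset\mathfrak q^\perp$. It is $Q$-equivariant, so it extends to a $G$-invariant form with the required property.

(c) After a smooth surjective base change, the morphism lifts to $G\times(z+\mathfrak n)$, with $gy$ constant. Tangent vectors to its image have the form $(\xi,-[\xi,y])$, and on two such vectors $\sigma$ equals $(y,[\xi',\xi])$. Up to sign, this is the pull-back of the Kirillov–Kostant form under $(g,y)\mapsto y$. This map takes values in $\mathcal O\cap(z+\mathfrak b^\perp)$ for a single orbit $\mathcal O$. Apply (F1). ∎

By (a), for an affine subspace $\mathfrak c\subset\mathfrak z$, the set $G(\mathfrak c+\mathfrak n)=\mu(\zeta^{-1}\mathfrak c)$ is closed and irreducible of dimension $m+\dim\mathfrak c$.

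### 2.3. A torus action on a cover

Let $\pi:\mathcal M\to C$ be a Hamiltonian family, or a single Hamiltonian variety with $C$ a point. For some pair $(L,e)$, the projection $\mathcal M\times_{\mathfrak g}Y^\circ\to\mathcal M$ is dominant. Let $X^\circ$ be an irreducible component dominating $\mathcal M$, and let $X$ be its closure in $\mathcal M\times_{\mathfrak g}Y$, with the reduced structure. We obtain $G$-equivariant morphisms
$$f:X\to\mathcal M,\qquad\phi:X\to Y,\qquad h=\zeta\phi:X\to\mathfrak z,$$
with $\Phi f=\mu\phi$ and $\chi\Phi f=\chi h$. The map $f$ is proper, surjective and generically finite.

The torus $Z=Z(L)^\circ$ acts on $X^\circ$ by
$$a*(x,gL_e,z)=(gag^{-1}x,\ gL_e,\ z).$$
This action commutes with $G$ and preserves $\phi$ and $\pi f$. Let $\theta_\eta$ be the vector field of $\eta\in\mathfrak z$. We denote all pull-backs of $\omega$ by $\omega$. At points of $X^\circ$ where $f$ is étale, and for $v$ tangent to the fibre of $\pi f$, we have
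$$\omega(\theta_\eta,v)=(\eta,dh(v)),\tag{3}$$
$$\omega(\xi_X,v)=\sigma(\xi_Y,d\phi(v))\qquad\text{if }\xi\in\mathfrak g\text{ and }dh(v)=0.\tag{4}$$

To check (3), assume $g=1$ by equivariance. Then $df(\theta_\eta)=\eta x$ and $d(\Phi f)(v)\in dh(v)+[\mathfrak g,z+e]$. Since $\eta$ centralizes $z+e$, it is orthogonal to $[\mathfrak g,z+e]$. In (4), both sides equal $(\xi,d(\Phi f)(v))$.

Let $\mathfrak z_0$ be the Lie algebra of the kernel of the $Z$-action. Put $\mathfrak a=\mathfrak z\cap\mathfrak z_0^\perp$ and $d=\dim\mathfrak a$. For a faithful torus action, every character is the weight of a rational semi-invariant. So there are $\eta_1,\dots,\eta_d\in\mathfrak z$, forming a basis modulo $\mathfrak z_0$, and $u_1,\dots,u_d\in\Bbbk(X)^\times$, such that
$$\theta_iu_j=\delta_{ij}u_j,\qquad\text{where }\theta_i=\theta_{\eta_i}.\tag{5}$$
Put $h_i=(\eta_i,h)$.

Suppose that $\mathcal M=M$ is a single variety. By (3), $\mathfrak c=\overline{h(X)}$ is a translate of $\mathfrak a$. It meets $\mathfrak z^\circ$. Since the fibres of $\zeta$ on $Y^\circ$ are orbits, we recover the essentially known description (compare [L2])
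$$\mathcal Y(M)=G(\mathfrak c+\mathfrak n),\qquad\operatorname{def}M=d,\qquad\operatorname{cork}M=\dim M-m-2d.\tag{6}$$
If $0\in\Phi(M)$, then $\chi(0)\in\chi(\mathfrak c)$, so $0\in\mathfrak c$. In that case $\mathfrak c=\mathfrak a$, and $\mathcal Y(M)$ is a cone.

## 3. Proof of Theorem 4

### Part (a)

Apply §2.3 to the family. We show that every member $M$ satisfies $\mathcal Y(M)=G(\mathfrak c+\mathfrak n)$ for some translate $\mathfrak c$ of $\mathfrak a$. This gives $\dim\mathcal Y(M)=m+d$ and $\operatorname{def}M=d$, independently of $M$.

Shrink $C$ and choose a local parameter $t$ at $\pi(M)$. Let $F$ be a component of $f^{-1}(M)$ dominating $M$, and apply Lemma 6 to $(X,t,F)$. The dominant map $F'\to M$ is generically étale, because the dimensions agree. So the differential from $\mathcal T$ to the pull-back of $T_{\mathcal M/C}$ is an isomorphism modulo $s$, hence an isomorphism. Thus $\omega$ is a perfect pairing on the $R$-module $\mathcal T$.

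*The image of $h$ on $F'$.* By (3), $\omega(\theta_i,\cdot)=dh_i$. Since $h_i\in R$, it follows that $\theta_i\in\mathcal T$. By (2) and (5), the maps $D\mapsto Du_j/u_j$ are $R$-valued linear forms on $\mathcal T$ dual to the $\theta_i$. Hence $I=\bigoplus_iR\theta_i$ is a direct summand of rank $d$.

Therefore $dh_1,\dots,dh_d$ remain independent modulo $s$. For $\eta\in\mathfrak z_0$, the function $(\eta,h)$ is killed by $\mathcal T$, by (3), so it is constant on $F'$. Thus $\mathfrak c=\overline{h(F')}$ is a translate of $\mathfrak a$. Also, $\ker dh=I^\angle$ is a direct summand of $\mathcal T$.

*The image of $\phi$ on $F'$.* Let $\mathcal N$ be the pull-back of $T_{Y/\mathfrak z}$ to $R$. We claim that $d\phi:I^\angle\to\mathcal N$ is surjective.

Let $w\in\mathcal N$. The linear form $v\mapsto\sigma(w,d\phi(v))$ on $I^\angle$ is $R$-valued and extends to $\mathcal T$. So there is $\tilde w\in\mathcal T$ with
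$$\omega(\tilde w,v)=\sigma(w,d\phi(v))\qquad(v\in I^\angle).$$
The generic point of $W'$ maps into $Y^\circ$. Hence $w=\sum a_j(\xi_j)_Y$ for some $a_j\in K$ and $\xi_j\in\mathfrak g$. Put $w'=\sum a_j(\xi_j)_X\in\mathcal T_K$, so that $d\phi(w')=w$. By (4), $\tilde w-w'$ is skew-orthogonal to $I^\angle$, so it lies in $I\otimes K$. Since $d\phi$ kills $I$, we get $d\phi(\tilde w)=w$. In particular $dh(\tilde w)=0$, so $\tilde w\in I^\angle$. This proves the claim.

Reducing modulo $s$, we find that $\phi:F'\to Y$ has generic rank $m+d$. So $\phi(F')$ is dense in $\zeta^{-1}(\mathfrak c)$, and $\mathcal Y(M)=G(\mathfrak c+\mathfrak n)$. ∎

### Part (b)

Put $\mathcal Y=\overline{\Phi(\mathcal M)}$. For every member $M'$, part (a) shows that $\mathcal Y(M')\subset\mathcal Y$ has full dimension. So $\mathcal Y(M')=\mathcal Y$.

Write $\mathcal Y=G(\mathfrak c+\mathfrak n)$ by applying (6) to one member. By generic smoothness, there is a nonempty open $\mathfrak c^\circ\subset\mathfrak c\cap\mathfrak z^\circ$ such that
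$$G\times\mathfrak c^\circ\to\mathcal Y,\qquad(g,z)\mapsto g(z+e),$$
is smooth. Its image $\mathcal Y^\circ$ is open and smooth.

Let $\mathcal M^\circ$ be the set of $x\in\Phi^{-1}(\mathcal Y^\circ)$ with $\dim Gx=\dim\mathcal Y$. It is open and meets every member, and $(\Phi,\pi):\mathcal M^\circ\to\mathcal Y^\circ\times C$ is smooth. Hence
$$\Sigma=\mathcal M^\circ\cap\Phi^{-1}(\mathfrak c^\circ+e)$$
is smooth over $C$, and $G\times\Sigma\to\mathcal M^\circ$ is smooth and surjective.

For $x\in\Sigma$ we have $G_x\subset L_e$ and
$$\mathfrak g_x=(T_{\Phi(x)}\mathcal Y)^\perp=\mathfrak l_e\cap\mathfrak a^\perp\supset[\mathfrak l,\mathfrak l]_e .$$
So $L_e$ acts on $\Sigma$ through $\Gamma=L_e/([L,L]_e)^\circ$. The identity component $\Gamma^\circ$ is the image of $Z$, hence a central torus. In particular, all closed subgroups of $\Gamma$ are reductive.

Only finitely many subgroups of $\Gamma$ occur as stabilizers on $\Sigma$. Indeed, the torus $\Gamma^\circ$ has finitely many stabilizers $A$. A subgroup meeting $\Gamma^\circ$ in $A$ corresponds to a subgroup of $\Gamma/A$ of order dividing $N=|\Gamma/\Gamma^\circ|$. Each coset of the central torus $\Gamma^\circ/A$ contains only finitely many solutions of $\gamma^N=1$.

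Now let $M'$ be a member. Let $\Sigma_0$ be a component of $\Sigma\cap M'$, and let $\Sigma_1$ be the component of $\Sigma$ containing it. Let $\Gamma_i$ be the pointwise stabilizer of $\Sigma_i$. By the finiteness just proved, $\Gamma_i$ is the stabilizer of a general point of $\Sigma_i$.

For $x\in\Sigma_0$, the group $\Gamma_0$ acts trivially on $T_x\Sigma_0$ and on $T_x\Sigma_1/T_x\Sigma_0=T_{\pi(x)}C$. Being reductive, it acts trivially on $T_x\Sigma_1$, and therefore on $\Sigma_1$. Thus $\Gamma_0=\Gamma_1$.

The maps $G\times\Sigma_0\to M'$ and $G\times\Sigma_1\to\mathcal M$ are dominant. So the preimage of $\Gamma_0$ in $L_e$ is a generic stabilizer of both $M'$ and $\mathcal M$. Generic stabilizers of $\mathcal M$ are unique up to conjugacy, which proves (b). Applied to a constant family, this argument also proves that generic stabilizers exist. ∎

## 4. Proof of Theorem 1 and Corollary 2

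For a closed subgroup $H\subset G$ and a symplectic $H$-module $V$, put
$$M(H,V)=G\times_HE,\qquad E=\{(\xi,v)\in\mathfrak g^*\times V:\ \xi|_{\mathfrak h}=\Phi_V(v)\}.$$
This is the Hamiltonian reduction of $T^*G\times V$ by a free action of $H$. It is a Hamiltonian $G$-variety with moment map $[g,\xi,v]\mapsto g\xi$.

### Step 1. If $\Phi(x)=0$, $H=G_x$, and $V$ is the slice at $x$, then $M\sim M(H,V)$

The orbit $O=Gx$ is isotropic. After deleting $\overline O\setminus O$ from $M$, we may assume that it is closed. Let $\mathcal I$ be its ideal sheaf, and put $\Phi_\xi=(\Phi,\xi)\in\mathcal I$. Define
$$\mathcal A=\mathcal O_M\big[\,t,\ t^{-1}\mathcal I,\ t^{-2}\Phi_\xi\ (\xi\in\mathfrak g)\big]\subset\mathcal O_M[t^{\pm1}],\qquad\mathcal M=\operatorname{Spec}_M\mathcal A .$$
This is a $G$-variety. Over $t\neq0$ it equals $M\times\mathbb G_m$. Its zero fibre $\mathcal M_0$ maps to $O$, so $\mathcal M_0=G\times_HE'$, where $E'$ is the fibre over $x$.

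*Smoothness.* Let $\xi_1,\dots,\xi_r$ be a basis of a complement to $\mathfrak h$ in $\mathfrak g$, and put $p_i=\Phi_{\xi_i}$. The $d_xp_i$ are independent, with common kernel $(\mathfrak gx)^\angle$. Complete the $p_i$ to étale coordinates
$$p_1,\dots,p_r,\quad y_1,\dots,y_{\dim V},\quad q_1,\dots,q_r$$
centred at $x$, with $\mathcal I=(p,y)$.

Near $x$, the vector fields $\xi_i$ span $TO$. So along $O$, each $d\Phi_\xi$ is a combination of the $dp_i$. Hence $\Phi_\xi\in(p)+\mathcal I^2$, that is,
$$\Phi_\xi=\sum a_ip_i+\sum b_{jk}y_jy_k\tag{7}$$
with regular coefficients. Thus $\mathcal A$ is locally generated by $t$, $\hat p_i=p_i/t^2$ and $\hat y_j=y_j/t$.

Consider the base change of the coordinate chart under $(t,\hat p,\hat y,q)\mapsto(t^2\hat p,t\hat y,q)$. It is étale over affine space, so it has no $t$-torsion. It therefore coincides with the part of $\mathcal M$ over the chart. By $G$-equivariance, $\mathcal M\to\mathbb A^1$ is smooth. Also, $E'$ is an affine space with coordinates $\hat p,\hat y$.

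*The symplectic form.* For the bracket $\{\,,\}'=t^2\{\,,\}$ we have
$$\{\hat p_i,\hat p_j\}'=\pm t^{-2}\Phi_{[\xi_i,\xi_j]},\qquad\{\hat p_i,\hat y_j\}'=\pm t^{-1}\xi_iy_j,\qquad\{\hat p_i,q_j\}'=\pm\xi_iq_j,$$
$$\{\hat y_i,\hat y_j\}'=\{y_i,y_j\},\qquad\{\hat y_i,q_j\}'=t\{y_i,q_j\},\qquad\{q_i,q_j\}'=t^2\{q_i,q_j\}.$$
All of these lie in $\mathcal A$, since $\xi_iy_j\in\mathcal I$. The last two vanish on $E'$. The matrix $(\xi_iq_j)(x)$ is invertible. So is $(\{y_i,y_j\})(x)$, because the Hamiltonian vectors of the $y_j$ give a basis of $V$.

The matrix of brackets on $E'$ is thus block anti-triangular and invertible. Hence $\omega/t^2$ extends to a relative symplectic form on $\mathcal M$. Together with $\Phi/t^2$, it makes $\mathcal M$ a Hamiltonian family.

*The special member.* A point $\epsilon\in E'$ defines a linear form $a\mapsto(a/t)(\epsilon)$ on the conormal space $\mathcal I_x/\mathfrak m_x\mathcal I_x$. This form kills the $p_i$, so it is a vector $v(\epsilon)\in(\mathfrak gx)^\angle/\mathfrak gx=V$. The map $v:E'\to V$ is $H$-equivariant and has coordinates $\hat y$.

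For $\eta\in\mathfrak h$ we have $d_x\Phi_\eta=0$, so the coefficients $a_i$ in (7) vanish at $x$. Thus on $E'$,
$$\Phi_\eta/t^2=\sum b_{jk}(x)\hat y_j\hat y_k .$$
The right side is the quadratic Taylor term of $\Phi_\eta$ at $x$, restricted to $(\mathfrak gx)^\angle$. Differentiating $d\Phi_\eta=\omega(\eta_M,\cdot)$ at $x$ shows that this term is $\frac12\omega(\eta v,v)$.

So $(\Phi/t^2,v)$ maps $E'$ to $E$. It is an isomorphism, as the coordinates $\hat p,\hat y$ show. Therefore $\mathcal M_0\cong M(H,V)$ as $G$-varieties over $\mathfrak g$, which is all that the relation $\sim$ depends on.

Finally, $\mathcal Y(M)$ is a cone by §2.3. So the closure of the moment image of $\mathcal M$ is $\mathcal Y(M)$, and Theorem 4(b) gives $M\sim M(H,V)$.

### Step 2. Up to $\sim$, the variety $M(H,V)$ depends only on $H$ and the nontrivial composition factors of $V$

Let $\rho:H\to\mathrm{Sp}(V)$ be the representation. Choose a maximal chain $0=V_0\subsetneq\dots\subsetneq V_l$ of isotropic submodules. Let $\gamma$ be a cocharacter of $\mathrm{Sp}(V)$ defining the parabolic subgroup that stabilizes this chain. Then $\rho_t=\gamma(t)\rho\gamma(t)^{-1}$ extends to $t=0$, where it gives the module
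$$V^{ss}=V_l^\angle/V_l\ \oplus\ \bigoplus_i\big(V_i/V_{i-1}\oplus(V_i/V_{i-1})^*\big).$$
This module is semisimple. Indeed, by maximality the $V_i/V_{i-1}$ are simple, and every submodule $U$ of $V_l^\angle/V_l$ satisfies $U\cap U^\angle=0$.

Performing the reduction over $\mathbb A^1$ gives a Hamiltonian family with members $M(H,\rho_t)$. For $t\ne0$ they are all isomorphic to $M(H,V)$. By Theorem 4(b), $M(H,V)\sim M(H,V^{ss})$.

Adding a trivial symplectic summand to $V$ multiplies $M(H,V)$ by a space with trivial action and zero moment map. Since symplectic modules have even dimension, it remains to compare two invariant symplectic forms $\omega$ and $\omega'=\omega(A\,\cdot,\cdot)$ on the same module. The operator $A$ is invertible, self-adjoint and $H$-linear. A square root of $A$ that is a polynomial in $A$ is an $H$-linear isometry between the two forms.

### Step 3. Conclusion

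Suppose first that $\lambda=0$. Then $T_xM$ has a filtration with quotients $\mathfrak g/\mathfrak h$, $V$ and $(\mathfrak g/\mathfrak h)^*$. So the slices at $x$ and $x'$ have the same nontrivial composition factors. Steps 1 and 2 give $M\sim M'$ and formula (1).

For general semisimple $\lambda$ we use the Guillemin–Sternberg cross-section. Let $\mathfrak g_\lambda^{\rm pr}$ be the open set of $\xi\in\mathfrak g_\lambda$ for which $\operatorname{ad}\xi$ is invertible on $\mathfrak g_\lambda^\perp$. The map $\Phi$ is transversal to it. Let $M_1$ be the component of $\Phi^{-1}(\mathfrak g_\lambda^{\rm pr})$ through $x$.

For $y\in M_1$, the subspace $\mathfrak g_\lambda^\perp y\cong\mathfrak g_\lambda^\perp$ is symplectic, and its skew-orthogonal complement is $T_yM_1$. Hence $(M_1,\Phi-\lambda)$ is a Hamiltonian $G_\lambda$-variety, with the same slice at $x$ as $M$. Moreover $GM_1$ is dense in $M$. The stabilizer $G_y$ centralizes the semisimple part of $\Phi(y)$, so it lies in $G_\lambda$.

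It follows that $\mathcal Y(M)=\overline{G\Phi(M_1)}$, and that a generic stabilizer for $M_1$ is one for $M$. The same holds for $M'$. Since $T_xM=T_xM_1\oplus\mathfrak g_\lambda^\perp$ as $H$-modules, the case $\lambda=0$ applies to $M_1$ and $M_1'$. This proves Theorem 1. ∎

### Proof of Corollary 2

Put $T=T_xS$ and $H=G_x$. By Rosenlicht's theorem, $(T/\mathfrak gx)^*$ is spanned by differentials of invariant rational functions on $S$. So $H$ acts trivially on $T/\mathfrak gx$.

We have $T^\angle\subset T\cap(\mathfrak gx)^\angle$. The image of $T^\angle$ in $V$ is $T^\angle/(T^\angle\cap\mathfrak gx)$, which embeds in $T/\mathfrak gx$. The quotient of $V$ by this image is a quotient of $(\mathfrak gx)^\angle/T^\angle\cong(T/\mathfrak gx)^*$. So all composition factors of $V$ are trivial, and we may replace $V$ by $0$ in (1). This proves (b).

If $\Phi(S)=0$, Steps 1 and 2 give $M\sim M(H,0)$. The same argument for the zero section of $T^*S$ gives $T^*S\sim M(H,0)$. This proves (a). ∎

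## 5. Proof of Theorem 5

Apply §2.3 to $M$, and put $n=\dim M$. Choose a dense open $M^\circ\subset M$ such that:

- $f$ is étale over $M^\circ$, and $f^{-1}(M^\circ)\subset X^\circ$;
- the $u_j$ are regular and invertible on $f^{-1}(M^\circ)$;
- all points of $M^\circ$ have orbits of dimension $m+d$.

We may assume $d\ge1$. Indeed, if $d=0$ then (a) is trivial. For the rank bound in (b) we may then replace $(G,M)$ by $(G\times\mathbb G_m,\ M\times T^*\mathbb G_m)$, which has the same corank.

### A one-parameter deformation of a fibre component

Let $F$ be an irreducible component of a fibre of $\psi$, and let $k$ be its codimension. Then $1\le k\le d$. Take $k$ general linear combinations of generators of the ideal of the point $\psi(F)$. They give a map $p:M\to\mathbb A^k$ that factors through $\psi$ and has $F$ as a component of $p^{-1}(0)$.

On a small open set $U\subset M$ meeting $F$, choose functions $q_1,\dots,q_{n-k}$ restricting to étale coordinates on $F\cap U$. After shrinking $U$ around a general point of $F$, the map $(p,q):U\to\mathbb A^n$ is quasi-finite. Choose a line $\ell\subset\mathbb A^k$ through $0$ such that
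$$\ell\times\mathbb A^{n-k}\not\subset\overline{(p,q)(U\setminus M^\circ)} .$$

Let $W$ be a component of $p^{-1}(\ell)$ containing $F$. Since $\dim W\ge n-k+1$, the set $W\cap U$ dominates $\ell\times\mathbb A^{n-k}$. Therefore $\dim W=\dim F+1$, the variety $W$ meets $M^\circ$, and a linear coordinate $t$ on $\ell$ is nonconstant on $W$.

Let $\widetilde W$ be a component of $f^{-1}(W)$ mapping onto $W$. It is generically finite over $W$, and it is a component of $(pf)^{-1}(\ell)$. The connected group $Z$ preserves $pf$ on $X^\circ$. So the $\theta_i$ are tangent to $\widetilde W$ and kill $t$. Since $W$ meets $M^\circ$, the identities (3) and (5) restrict to $\widetilde W$.

### Part (a)

Choose a closed subvariety $\widetilde F\subset\widetilde W$ mapping onto $F$, and apply Lemma 6 to $(\widetilde W,t,\widetilde F)$. The map $F'\to F$ is generically étale, because the dimensions agree.

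By (5), the $\theta_i$ are independent in $\mathcal T_K$. So $I=\mathcal T\cap\sum_iK\theta_i$ is a direct summand of $\mathcal T$ of rank $d$. Let $D=\sum a_i\theta_i\in I$. Then $a_i=Du_i/u_i\in R$ by (2). By (3),
$$\omega(D,v)=\sum a_i\,v(h_i)\qquad(v\in\mathcal T).$$
The map $h$ is constant on $F'$, because $\chi h$ is constant there and $\chi|_{\mathfrak z}$ is finite. Hence $v(h_i)\in sR$.

Thus the $d$-dimensional space $I/sI$ lies in the kernel of $\omega|_{F'}$. At a general point $x\in F$, the kernel of $\omega|_{T_xF}$ is contained in $(T_xF)^\angle$, which has dimension $k$. So $d\le k$, and hence $k=d$. ∎

### Part (b)

Let $N$ be a closed subvariety of $\Phi^{-1}(\xi)$. It lies in a component $F$ of a fibre of $\psi$. By (a), $k=d$. So in the construction above we may take for $p$ the composite of $\psi$ with a finite morphism $\overline{\psi(M)}\to\mathbb A^d$ sending $\psi(F)$ to $0$. Then the components of $h$ on $\widetilde W$ are algebraic over $\Bbbk(t)$.

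Choose a closed subvariety $\widetilde N\subset\widetilde W$ mapping onto $N$, and apply Lemma 6 to $(\widetilde W,t,\widetilde N)$. Now $dh$ vanishes on $\mathcal T$. Hence
$$\beta=\omega-\phi^*\sigma$$
is a well-defined $R$-valued skew form on $\mathcal T$.

At a point of $f^{-1}(M^\circ)$, the subspace $\ker dh$ of the tangent space of $X$ has dimension $n-d$. It contains the tangent space to the $G$-orbit, of dimension $m+d$. By (4), this tangent space lies in the kernel of $\omega-\phi^*\sigma$ on $\ker dh$. So the rank of $\beta$ over $K$ is at most
$$n-m-2d=\operatorname{cork}M .$$
The same bound therefore holds modulo $s$.

The map $\phi$ sends $F'$ into a fibre of $(\mu,\zeta)$. By Lemma 7(c), $\beta|_{F'}=\omega|_{F'}$. Since $F'$ dominates $N$, the generic rank of $\omega|_N$ is at most $\operatorname{cork}M$.

For the dimension bound, let $x\in N$ be general, and let $\mathfrak m$ be a complement to $\mathfrak g_\xi$ in $\mathfrak g$. Then $\mathfrak mx$ is a symplectic subspace of dimension $\dim G\xi$, and $T_xN\subset(\mathfrak mx)^\angle$. In a symplectic space of dimension $n'$, a subspace on which the form has rank $r$ has dimension at most $(n'+r)/2$. Apply this with $n'=n-\dim G\xi$. ∎

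### Part (c)

The space $\mathfrak b^\perp$ meets finitely many orbits $\mathcal O$. By (F1), each intersection has dimension $\frac12\dim\mathcal O$. By (b),
$$\dim\Phi^{-1}(\mathcal O\cap\mathfrak b^\perp)\le\tfrac12\dim\mathcal O+\tfrac12(n+\operatorname{cork}M-\dim\mathcal O)=\tfrac12(n+\operatorname{cork}M).$$
If $\operatorname{cork}M=0$, the components of $\Phi^{-1}(\mathfrak b^\perp)$ have dimension at most $n/2$. They are coisotropic by (F2), hence Lagrangian. ∎

## 6. Proof of Theorem 3

Apply §2.3 to $M$, and put $n=\dim M$. Since $0\in\Phi(M)$, we have $\mathfrak c=\mathfrak a$. By (6) and Lemma 7(a),
$$\mathcal Y(M)^{\rm reg}=\bigcup_{z\in\mathfrak a}\mathcal O_z .$$

Let $\bar X=(f,h)(X)$. This is a closed subvariety of $M\times_{\mathfrak g/\!/G}\mathfrak a$, so it is finite over $M$. By Theorem 5(a), all nonempty fibres of the dominant projection $\bar X\to\mathfrak a$ have pure dimension $n-d$. By (F3), its image $\mathfrak a'$ is open. It contains $0$, because $\bar X\to M$ is surjective and $0\in\Phi(M)$. Thus
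$$\Omega=(\mathfrak g/\!/G)\setminus\chi(\mathfrak a\setminus\mathfrak a')$$
is an open neighbourhood of $\chi(0)$.

Let $z\in\mathfrak a$ with $\chi(z)\in\Omega$. Then $z\in\mathfrak a'$. The fibre of $\bar X$ over $z$ is a subset of $M$ of dimension $n-d$, and $\Phi$ maps it into $\mu(Y_z)=\overline{\mathcal O_z}$. Each of the finitely many orbits $\mathcal O\subset\overline{\mathcal O_z}\setminus\mathcal O_z$ has dimension less than $m$. By Theorem 5(b) and (6),
$$\dim\Phi^{-1}(\mathcal O)\le\tfrac12(n+\operatorname{cork}M+\dim\mathcal O)<\tfrac12(n+\operatorname{cork}M+m)=n-d .$$
So the fibre meets $\Phi^{-1}(\mathcal O_z)$, and $\mathcal O_z\subset\Phi(M)$. ∎
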